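# A short proof of the optimal error exponent for identity testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dang, McKelvie, Valiant and Wang showed that the semilinear identity tester with the best Chernoff bounds has the best error exponent among all testers. We prove this with two short lemmas. The exponent is the value of a convex relative-entropy program. Each feasible point of the program gives a lower bound by one change of measure, and first-order optimality gives the tester. We also prove that the exponent and the tester are computable in polynomial time.

## 1. The theorem

### The model

Let $P$ be a distribution with $n$ positive entries, and let $k,\varepsilon>0$. Let $\lambda_j$ be the distinct values of $kP(\cdot)$, with multiplicities $h_j$. Thus $\sum_j h_j=n$ and $\sum_j h_j\lambda_j=k$. Put $r=k\varepsilon$. For $\theta\ge0$ and a real function $f$ on $\mathbb N=\{0,1,\dots\}$, write
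$$\pi_\theta(i)=e^{-\theta}\frac{\theta^i}{i!},\qquad \Lambda_\theta(f)=\log\sum_i\pi_\theta(i)e^{f(i)} .$$

The distribution $P^{\mathrm{sub}(s)}$ splits each element of $P$ into $s$ equal cells, so it has $sh_j$ cells of class $j$. Let $j(\ell)$ be the class of cell $\ell$. Taking $\mathrm{Poi}(ks)$ samples from $Q$ produces independent counts $X_\ell\sim\pi_{\theta_\ell}$, where $\theta_\ell=ksQ(\ell)$. Testing $Q=P^{\mathrm{sub}(s)}$ against $\|Q-P^{\mathrm{sub}(s)}\|_1\ge\varepsilon$ therefore means testing
$$H_0:\ \theta_\ell=\lambda_{j(\ell)}\text{ for all }\ell
\qquad\text{against}\qquad
H_1:\ \sum_\ell|\theta_\ell-\lambda_{j(\ell)}|\ge sr .$$
The *error* of a possibly randomized tester is its worst-case probability of a wrong answer. As in [1, §4], an alternative $Q$ in this Poissonized model need not have total mass 1. Section 4 shows that the lower bound is false without this convention.

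A *table* $c$ consists of functions $c_j:\mathbb N\to\mathbb R$. Its *semilinear tester* accepts $H_0$ when $\sum_\ell c_{j(\ell)}(X_\ell)<0$. Define
$$J(c)=\max\Big\{\inf_{t\ge0}\sum_jh_j\Lambda_{\lambda_j}(tc_j),\ \ \sup_\mu\,\inf_{t\ge0}\sum_jh_j\,\mathbb E_{\theta\sim\mu_j}\Lambda_\theta(-tc_j)\Big\}.$$
Here $\mu=(\mu_j)$ ranges over finitely supported distributions on $[0,\infty)$ with $\sum_jh_j\mathbb E_{\mu_j}|\theta-\lambda_j|\ge r$. Allowing arbitrary $\mu_j$ changes nothing below. The quantity
$$\Delta=\Delta(P,k,\varepsilon)=\inf_cJ(c)$$
is the value of the nonconvex program in [1, Eq. (1)], whose histograms are our $h_j\mu_j$.

### Statement

**Theorem** (the main theorem of [1])**.**

**(a)** There is a table $c^*$ with $J(c^*)=\Delta$. For every $s\ge1$, its tester has error at most $e^{s\Delta}$.

**(b)** For any sequence of testers with errors $\delta_s$, we have $\liminf_{s\to\infty}\frac1s\log\delta_s\ge\Delta$.

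**(c)** Let $P,k,\varepsilon$ be rational, with $k\ge1$ and $\varepsilon\le2$. Then $\Delta$ and any entry $c_j^*(i)$ can be computed to within $\eta$ in time polynomial in the input length, $k$, $1/\varepsilon$, $\log(1/\eta)$ and, for an entry, $i$.

Parts (a) and (c) give the first two items of the theorem in [1], and part (b) is the third. Since $\Delta$ and the coefficients are real numbers, computing them means computing any requested number of their bits. The algorithm also outputs a finitely described rational table whose error is at most $e^{s(\Delta+\eta)}$ for every $s$.

### Previous work

Valiant and Valiant [2] gave an identity tester that is instance-optimal up to constant factors. Gupta and Price [3] and Kipnis [4] found sharp constants for uniform $P$ in other asymptotic regimes.

The only earlier proof of the theorem that I know of is the one in [1].

- Its upper bound uses Sion's minimax theorem, two further dualizations, a log-concavity lemma for Poisson mixtures, and a structure theorem giving a two-point worst-case prior.
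- Its lower bound conditions that prior and applies the Neyman–Pearson lemma. It then matches two layers of Chernoff bounds through derivative identities and invokes the Gärtner–Ellis theorem.

The arXiv version states the final limiting lemma without proof and contains no running-time analysis.

### What is new

We show that $-\Delta$ is the value of the convex program (3) below. This gives a proof of (a) and (b), contained entirely in Section 2, that replaces the steps above with one separating hyperplane and one change of measure. It needs no structure theorem and does not even need a worst-case prior to exist. Section 3 supplies the running-time analysis. We do not reprove the "log cosh" form of the coefficients found in [1], which is not part of the theorem.

The tools are classical. Describing testing exponents by two competing relative entropies goes back to Hoeffding [5] and Blahut [6]. Taking the limit of a minimizing sequence without requiring it to be feasible is the generalized information projection of Topsøe [7] and Csiszár [8]. Tests between convex hypotheses are obtained from optimality conditions in [9, 10]; see [9] for the earlier work of Le Cam and Birgé. No result of [1]–[10] is used as a black box.

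## 2. Proof of (a) and (b)

We start with two immediate facts about $J$. Markov's inequality, with $\mu_j$ the empirical distribution of the $\theta_\ell$ in class $j$, shows that
$$\text{the tester of }c\text{ has error at most }e^{sJ(c)}.\tag{1}$$
Next, define
$$F_0(c)=\sum_jh_j\Lambda_{\lambda_j}(c_j),\qquad 
F_1(c,a)=\sum_jh_j\sup_{\theta\ge0}\big[\Lambda_\theta(-c_j)+a|\theta-\lambda_j|\big]-ar .$$
The constraint on $\mu$ gives
$$J(c)\le\max\{F_0(tc),\,F_1(t'c,a)\}\qquad\text{for all }t,t',a\ge0.\tag{2}$$

### The convex program

A *scenario* $W$ assigns to each class $j$ a finitely supported law $W_j$ of a pair $(\theta,X)\in(0,\infty)\times\mathbb N$. Let $V_j$ be the law of $X$ under $W_j$, and write $\langle f\rangle_W=\sum_jh_j\mathbb E_{W_j}f$. Define
$$A(W)=\Big\langle\log\frac{V_j(X)}{\pi_{\lambda_j}(X)}\Big\rangle_W,\qquad
B(W)=\Big\langle\log\frac{W_j(X\mid\theta)}{\pi_\theta(X)}\Big\rangle_W,\qquad
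R(W)=\big\langle|\theta-\lambda_j|\big\rangle_W .$$
So $A$ is the cost of explaining the counts by the null, and $B$ is the cost of explaining them by the means $\theta$. Both are sums of relative entropies between distributions that depend linearly on $W$. Hence they are nonnegative and convex. The function $R$ is linear.

Call $W$ *feasible* if $R(W)\ge r$, and set
$$\Gamma=\inf_{W\text{ feasible}}\max\{A(W),B(W)\}.\tag{3}$$

**Lemma 1.** Any sequence of testers satisfies $\liminf_s\frac1s\log\delta_s\ge-\Gamma$.

*Proof.* Fix $\gamma>\Gamma$ and a feasible $W$ with $A(W),B(W)<\gamma$. Draw $(\theta_\ell,X_\ell)\sim W_{j(\ell)}$ independently for all cells, and run the tester on $X$. Let $\mathcal E$ be the event that
$$\prod_\ell\frac{V_{j(\ell)}(X_\ell)}{\pi_{\lambda_{j(\ell)}}(X_\ell)}\le e^{s\gamma},\qquad
\prod_\ell\frac{W_{j(\ell)}(X_\ell\mid\theta_\ell)}{\pi_{\theta_\ell}(X_\ell)}\le e^{s\gamma},\qquad
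\sum_\ell|\theta_\ell-\lambda_{j(\ell)}|\ge sr .$$
The cells form $s$ i.i.d. blocks. The first two conditions hold with probability $1-o(1)$ by the law of large numbers. The third holds with probability at least $\frac12-o(1)$ by the central limit theorem, and surely if the variance is zero.

By the first condition, $\Pr[\mathcal E,\text{ reject}]$ is at most $e^{s\gamma}$ times the probability of rejection under $H_0$. So it is at most $e^{s\gamma}\delta_s$.

Now condition on a vector $\theta$ satisfying the third condition. This vector lies in $H_1$, so the second condition gives $\Pr[\mathcal E,\text{ accept}\mid\theta]\le e^{s\gamma}\delta_s$ in the same way. Therefore
$$\tfrac12-o(1)\le\Pr[\mathcal E]\le2e^{s\gamma}\delta_s .$$
Since $\gamma>\Gamma$ was arbitrary, the lemma follows. ∎

**Lemma 2.** If $\Gamma>0$, there are a table $c^*$ and numbers $\tau,a\ge0$ such that
$$F_0(c^*)\le-\Gamma\qquad\text{and}\qquad F_1(\tau c^*,a)\le-\Gamma .$$

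*Proof.* **Step 1: multipliers.** Consider the points of $\mathbb R^3$ that strictly exceed $(A(W)-\Gamma,\ B(W)-\Gamma,\ r-R(W))$ in every coordinate for some $W$. They form a convex, upward closed set that misses the origin. A separating hyperplane gives $u,v,b\ge0$, not all zero, with
$$u(A-\Gamma)+v(B-\Gamma)+b(r-R)\ge0$$
for all scenarios. Since $R$ can exceed $r$, we have $u+v>0$. Normalize so that $u+v=1$. Then
$$L(W):=uA(W)+vB(W)+b\,(r-R(W))\ \ge\ \Gamma\qquad\text{for every }W.\tag{4}$$

To see that $u,v>0$, fix $y\ge1$ and put $\theta=y\lambda_j$ in class $j$, so that $R=k(y-1)$. Give $X$ the law $\pi_\theta$, conditioned on $X\le M$. As $M\to\infty$, we have $B\to0$ and $A\to k(y\log y-y+1)$. Using $\pi_{\lambda_j}$ in place of $\pi_\theta$ gives $A\to0$ and $B\to k(y-1-\log y)$. So (4) yields
$$\Gamma/k+b(y-1-\varepsilon)\le\min\{u\,(y\log y-y+1),\ v\,(y-1-\log y)\}.\tag{5}$$
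At $y=1+\varepsilon$, both parentheses on the right are at most $\varepsilon^2$. Hence $u,v\ge\Gamma/(k\varepsilon^2)>0$.

**Step 2: the table.** Choose feasible scenarios $W^m$ with $\max\{A(W^m),B(W^m)\}\to\Gamma$. Then $L(W^m)\to\Gamma$. Passing to a diagonal subsequence, assume that $V_j^m(i)\to V_j^*(i)$ for all $i,j$. Clearly $\sum_iV^*_j(i)\le1$.

Fix any scenario $W$ and any $t\in(0,1)$. The mixture $(1-t)W^m+tW$ has count laws $U_j^m=(1-t)V_j^m+tV_j$. Since $\mathbb E_{V_j^m}\log(U_j^m/V_j^m)\le0$,
$$A\big((1-t)W^m+tW\big)\le(1-t)A(W^m)+t\Big\langle\log\frac{U_j^m(X)}{\pi_{\lambda_j}(X)}\Big\rangle_W .$$
Apply (4) to the mixture and use the convexity of $B$:
$$\Gamma\le(1-t)L(W^m)+t\Big[u\Big\langle\log\frac{U_j^m(X)}{\pi_{\lambda_j}(X)}\Big\rangle_W+vB(W)+b\,(r-R(W))\Big].$$
Let $m\to\infty$, subtract $(1-t)\Gamma$, divide by $t$, and let $t\to0$. Because $\langle\cdot\rangle_W$ is a finite sum, we obtain
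$$\Gamma\le u\Big\langle\log\frac{V_j^*(X)}{\pi_{\lambda_j}(X)}\Big\rangle_W+vB(W)+b\,(r-R(W))\qquad\text{for every }W.$$
In particular every $V_j^*(i)$ is positive, since otherwise some $W$ would make the right side $-\infty$. Define
$$c_j^*(i)=\log\frac{V_j^*(i)}{\pi_{\lambda_j}(i)}-\frac\Gamma n,\qquad \tau=\frac uv,\qquad a=\frac bv .$$
Then $F_0(c^*)=\sum_jh_j\log\sum_iV_j^*(i)-\Gamma\le-\Gamma$. The preceding inequality becomes
$$\Gamma\le\tau\langle c_j^*(X)\rangle_W+B(W)+a\,(r-R(W))\qquad\text{for every }W.\tag{6}$$

**Step 3: tilting.** Choose numbers $\theta_j>0$ and an integer $M$. In class $j$, take $\theta=\theta_j$ and
$$\Pr[X=i]=\frac{\pi_{\theta_j}(i)e^{-\tau c_j^*(i)}}{Z_j}\quad(0\le i\le M),\qquad Z_j=\sum_{i\le M}\pi_{\theta_j}(i)e^{-\tau c_j^*(i)} .$$
For this scenario, $\tau\langle c_j^*(X)\rangle_W+B(W)=-\sum_jh_j\log Z_j$. So (6) reads
$$\sum_jh_j\big[\log Z_j+a|\theta_j-\lambda_j|\big]-ar\le-\Gamma .$$
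By continuity this also holds when some $\theta_j$ are zero. Let $M\to\infty$ and take the supremum over each $\theta_j$. This gives $F_1(\tau c^*,a)\le-\Gamma$. ∎

**Proof of (a) and (b).** By (1) and Lemma 1, every table has $J(c)\ge-\Gamma$. By (2) and Lemma 2, $J(c^*)\le-\Gamma$. (If $\Gamma=0$, take $c^*=0$.) Hence
$$\Delta=J(c^*)=-\Gamma .$$
Now (a) follows from (1), and (b) is Lemma 1. ∎

## 3. Proof of (c)

We bound the multipliers, truncate the table, and solve a finite convex program. Constants are not optimized. Throughout, "poly" means polynomial in the parameters of (c), and $0<\eta<1$.

We use Pinsker's inequality $\|V-U\|_1^2\le2D(V\|U)$ and Gibbs' inequality $D(V\|\pi_\theta)\ge\mathbb E_Vf-\Lambda_\theta(f)$. We also use two textbook algorithms.

- **Root finding** [11, Ch. 10]. The real roots of a nonzero rational polynomial can be found to $N$ bits in time polynomial in $N$, its degree and its bit length.
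- **The ellipsoid method** [12, Cor. 4.3.12, applied to the epigraph]. Let $G$ be a convex function on an explicitly given, full-dimensional rational polytope. Suppose that $|G|\le2^{\rm poly}$ and that $G$ can be evaluated to $N$ bits in time polynomial in $N$ and the input size. Then a rational point of the polytope with $G\le\inf G+\eta$ can be found in poly time.

### 3.1 A priori bounds

**Lemma 3.** $\Gamma\ge(\varepsilon/(26n))^4$.

*Proof.* Assume $\Gamma<1$, and let $W$ be feasible with $A(W),B(W)\le x^2$, where $0<x\le1$. Fix a class $j$ and write $\lambda=\lambda_j\le k$. Its two relative entropies are each at most $x^2$.

Apply Gibbs' inequality to the first with $f(i)=xi$, and to the second with $f(i)=-xi$. Adding the results gives
$$(1-e^{-x})\,\mathbb E\theta\le\lambda(e^x-1)+2x^2 .$$
Hence $\mathbb E\theta\le\lambda e^x+4x\le\lambda+6kx$.

Next, two applications of Pinsker's inequality give $\|\mathbb E\pi_\theta-\pi_\lambda\|_1\le3x$. The function
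$$\psi(i)=(1-2/k)^i-2e^{-\lambda/k}(1-1/k)^i+e^{-2\lambda/k}$$
satisfies $|\psi|\le4$. Its mean under $\pi_\theta$ is $(e^{-\theta/k}-e^{-\lambda/k})^2$. This mean vanishes at $\theta=\lambda$ and is at least $((\lambda-\theta)_+/(ek))^2$. So $\mathbb E(\lambda-\theta)_+\le ek\sqrt{12x}\le10k\sqrt x$.

Combining the two bounds,
$$\mathbb E|\theta-\lambda|=\mathbb E\theta-\lambda+2\,\mathbb E(\lambda-\theta)_+\le26k\sqrt x .$$
Feasibility now gives $k\varepsilon\le26nk\sqrt x$, that is, $x^2\ge(\varepsilon/(26n))^4$. ∎

Put $\rho=\varepsilon^2/(k(26n)^4)$. By Lemma 3 and by (5) at $y=1+\varepsilon$ and $y=21$, the multipliers of Lemma 2 satisfy
$$u,v\ge\rho,\qquad 0\le b\le\min\{3u,\ \tfrac{17}{18}v\}.\tag{7}$$

Choose integers $K_i\ge\max_j\log(1/\pi_{\lambda_j}(i))$ of poly size. Then $c_j^*(i)\le K_i$. In the inequality $F_1(\tau c^*,a)\le0$, take $\theta=\lambda_j$ and keep only the $i$th term of each sum. This gives $\tau\sum_jh_jc_j^*(i)\ge-r-nK_i$. Since $u\le\tau$, the table $c=uc^*$ satisfies
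$$|c_j(i)|\le r+2nK_i.\tag{8}$$

### 3.2 A finite convex program

Set
$$T=\lceil k+\log_2(1/\eta)\rceil,\qquad M=\lceil(2T+2)/\rho+3^{13}k\rceil .$$
A superscript $M$ means that sums over counts are restricted to $i\le M$.

From now on, $u$, $b$ and $c_j(0),\dots,c_j(M)$ are variables, with $v=1-u$ and $a=b/v$. On the polytope defined by (7) and (8), we minimize
$$\begin{aligned}G&=uF_0^M(c/u)+vF_1^M(c/v,a)\\
&=\sum_jh_j\Big(u\Lambda^M_{\lambda_j}(c_j/u)+\sup_{\theta\ge0}\big[v\Lambda^M_\theta(-c_j/v)+b|\theta-\lambda_j|\big]\Big)-br .\end{aligned}$$
This function is jointly convex, because log-sum-exp is convex and both perspectives and suprema preserve convexity. The point supplied by Lemma 2 shows that $\inf G\le\Delta$. Also $|G|\le\text{poly}$, since $e^{a\theta}\sum_{i\le M}\pi_\theta(i)\le(1-a)^{-M}\le18^M$.

To evaluate $G$, it suffices to maximize, for each class and each sign,
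$$e^{\pm a(\theta-\lambda_j)-\theta}\,q(\theta),\qquad\text{where }q(\theta)=\sum_{i\le M}e^{-c_j(i)/v}\,\frac{\theta^i}{i!} .$$
The coefficients of $q$ lie between $2^{-\rm poly}$ and $2^{\rm poly}$. Rounding them to rationals with small relative error changes every value by at most that relative error.

The maximum is at $0$ or at a positive root of $q'-(1\mp a)q$. These roots are at most $18M$, because $\theta q'\le Mq$. The logarithmic derivative of the function is bounded by $2^{\rm poly}$, so polynomially many bits of each root suffice. Thus $G$ can be evaluated in polynomial time, and the ellipsoid method finds a rational point with $G\le\Delta+\eta$.

### 3.3 Extending the table

Adding a constant to a column $c_j$ does not change $G$. Shift each column so that
$$0\le\sup_{\theta\ge0}\big[\Lambda^M_\theta(-c_j/v)+a|\theta-\lambda_j|\big]\le1 .$$
Since $M\ge2k$, Hölder's inequality gives
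$$\tfrac12\le\sum_{i\le M}\pi_{\lambda_j}(i)\le\exp\big(u\Lambda^M_{\lambda_j}(c_j/u)+v\Lambda^M_{\lambda_j}(-c_j/v)\big).$$
Hence $\Lambda^M_{\lambda_j}(c_j/u)\ge-2/\rho$.

Define $c_j(i)=T+4bi$ for $i>M$. By (7), we have $4b/u\le12$ and $0\le a\le17/18$, and the latter implies $e^{-4a}\le1-a$. The new terms therefore satisfy
$$\sum_{i>M}\pi_{\lambda_j}(i)e^{c_j(i)/u}\le e^{T/\rho-M}\sum_i\pi_{\lambda_j}(i)e^{13i}\le e^{T/\rho-M+e^{13}k}\le\eta e^{-2/\rho}$$
and, for every $\theta\ge0$,
$$e^{a|\theta-\lambda_j|}\sum_{i>M}\pi_\theta(i)e^{-c_j(i)/v}\le e^{a\theta+k-T}\sum_i\pi_\theta(i)(1-a)^i=e^{k-T}\le\eta .$$
So $F_0(c/u)$ and $F_1(c/v,a)$ exceed their truncated versions by at most $n\eta$.

Adding a constant $w$ to the whole table raises $F_0$ and $F_0^M$ by $nw/u$, and lowers $F_1$ and $F_1^M$ by $nw/v$. Choose a rational $w$ that makes the two truncated values agree to within $\eta$. Both are then at most $G+\eta$. By (2),
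$$\Delta\le J(c)\le\max\{F_0(c/u),F_1(c/v,a)\}\le G+(n+1)\eta\le\Delta+(n+2)\eta.\tag{9}$$
After rescaling $\eta$, this computes $\Delta$ to within $\eta$. By (1), it also gives the rational table promised after the theorem.

### 3.4 The exact table

Take the table $c$ from (9), and let $\tilde V_j$ be the distribution proportional to $\pi_{\lambda_j}e^{c_j/u}$. For every feasible $W$, the definition of $A$ and Gibbs' inequality give
$$A(W)=\sum_jh_jD(V_j\|\tilde V_j)+\frac{\langle c_j(X)\rangle_W}{u}-F_0(c/u),$$
$$B(W)\ge-\frac{\langle c_j(X)\rangle_W}{v}-F_1(c/v,a).$$
Combine these with weights $u$ and $v$, and use (9):
$$u\sum_jh_jD(V_j\|\tilde V_j)\le\max\{A(W),B(W)\}-\Gamma+(n+2)\eta .$$
Apply this along the sequence $W^m$ from Lemma 2. Pinsker's inequality gives
$$|V_j^*(i)-\tilde V_j(i)|\le\sqrt{2(n+2)\eta/\rho}.$$

By §3.3, the truncated sum gives the normalizing constant of $\tilde V_j$ to within a factor $1+\eta$. By (7) and (8), $V_j^*(i)\ge2^{-\rm poly}$. The running time is polynomial in $\log(1/\eta)$, so we may take $\eta$ exponentially small. We then obtain $\log V_j^*(i)$, and hence
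$$c_j^*(i)=\log V_j^*(i)-\log\pi_{\lambda_j}(i)+\Delta/n,$$
to the requested precision in poly time. This proves (c). ∎

## 4. Two remarks on the model

**Unnormalized alternatives are necessary for (b).** The upper bounds apply in particular to all probability distributions $Q$. The lower bound with this $\Delta$ fails if only those are allowed.

To see this, take $n=1$ and $\varepsilon=2-2\beta$. The second scenario in Step 1, with $y=1+\varepsilon$, gives
$$\Gamma\le k(\varepsilon-\log(1+\varepsilon))<0.91k .$$
Consider the tester that accepts when more than $\alpha s$ of the $s$ cells are occupied. Under $H_0$, the number of occupied cells is $\mathrm{Bin}(s,1-e^{-k})$. So for a small fixed $\alpha>0$, the tester rejects with probability at most $e^{-0.95ks}$.

A probability distribution at distance at least $\varepsilon$ from uniform puts mass at most $\beta$ on some set of at least $(1-\beta)s$ cells. Its number of occupied cells is thus stochastically at most $\beta s+\mathrm{Poi}(\beta ks)$. For small $\beta$, this exceeds $\alpha s$ with probability at most $e^{-ks}$. Against normalized alternatives, this tester therefore has a strictly better exponent than $\Gamma$.

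**Mass outside the support of $P$ is harmless.** Suppose $Q$ may also put mass outside the domain, giving a $\mathrm{Poi}(w)$ number of outside samples. Let the tester of $c^*$ reject whenever such a sample appears. Letting $y\to\infty$ in (5) shows that the number $a$ in Lemma 2 is at most 1. If $w+\sum_\ell|\theta_\ell-\lambda_{j(\ell)}|\ge sr$, then Markov's inequality and Lemma 2 bound the acceptance probability by
$$e^{-w}e^{-s\Gamma+aw}\le e^{s\Delta}.$$
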